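\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Once Royal, Always Royal: A Short Proof of the Bade--Root Theorem on Two-sided Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bade and Root showed that every group strategy-proof, efficient and gender-neutral two-sided matching mechanism is a ``royalty mechanism.'' In each round of such a mechanism one man and one woman choose their partners under one of two regimes. We give a short and self-contained proof. The main step uses group strategy-proofness alone: a man and a woman who follow one of the regimes at a single profile of the other agents follow it at every profile. To find one such profile, we ask who can impose a match on whom when everybody else wants to be left alone. The proof needs neither the classification of one-sided mechanisms nor the Gibbard--Satterthwaite theorem. With one further lemma, it also shows that group strategy-proof and efficient one-sided mechanisms for three or more agents have a dictator.
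\end{abstract}

\section{Introduction}

In the marriage market of \citet{gale1962}, stable matchings always exist, but no mechanism can select them while giving both sides a reason to report truthfully \citep{roth1982}. \citet{bade2023} ask what can be achieved when incentives take priority over stability. They require group strategy-proofness, efficiency, and a symmetry between the two sides which they call gender-neutrality. Their main theorem says that only ``royalty mechanisms'' can meet these requirements. Such a mechanism repeatedly names a man and a woman as royals. The royals either marry each other or take their favorite partners among the remaining commoners. Under one regime either royal can insist on the marriage, and under the other it needs the consent of both.

The original proof, which is the only one we know of, has two stages. On symmetric profiles a gender-neutral mechanism acts as a one-sided mechanism whose agents are couples. The first stage classifies one-sided mechanisms in fourteen lemmas. It treats three, four, and five or more agents separately, and uses the Gibbard--Satterthwaite theorem for four. The second stage takes nine more lemmas to carry the powers of the dictating couple through successively larger classes of asymmetric profiles.

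We begin at the other end and show that a regime which holds at \emph{one} profile of the commoners holds at \emph{all} of them. Suppose a commoner swaps two adjacent names in his ranking. The royals always have a choice of partners that denies him both names. The swap cannot affect which royal reports lead to this choice, and these reports turn out to determine the regime. This observation replaces the passage through asymmetric profiles. It also makes the classification of one-sided mechanisms unnecessary, since we now only need a couple that has a free choice at a single symmetric profile. One cyclic profile and a counting argument produce such a couple.

Several ingredients come from earlier work. We take from \citet{bade2023} the induced one-sided mechanism, the language of ownership, and the restriction of a mechanism to a smaller market. They also use a cyclic three-agent profile, and their last lemma compares regimes as one commoner changes his report. Our analysis of the two royals at a fixed profile of commoners is a special case of the ``local dictatorship'' theorem of \citet{root2020}; we prove the part we need. Reasoning with the set of options open to an agent goes back at least to \citet{barbera1990}. Adjacent swaps are a standard tool, recently used by \citet{kuwahara2026} to bound the stability of group strategy-proof mechanisms. Our contribution is the passage from one profile to all profiles (Lemma~\ref{lem:spread}) and the short search for the royal couple that it permits (Lemmas~\ref{lem:force}--\ref{lem:many}).

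We first fix the definitions, then state the results and outline the argument. After that we discuss the role of the axioms. The appendix contains the full proofs.

\section{Preliminaries}

In two-sided matching the set of agents $N$ consists of a set $M$ of $n$ men and a set $W$ of $n$ women. A \textbf{submatching} $\nu$ is a set of disjoint man--woman pairs, and $N(\nu)$ is the set of agents it covers. A \textbf{matching} $\mu$ covers everybody, and $\mu(i)$ denotes the partner of $i$. Each agent $i$ has a strict preference $\succsim_i$ over the other side. In one-sided matching any two agents may be paired and agents may stay single. A single agent counts as her own partner, and each agent ranks all agents including herself.

We write $\succsim_i:x,y$ for a preference that ranks $x$ first and $y$ second. For a profile $\succsim$ and a set of agents $S$, the profile ${\succsim}|_S$ records how the members of $S$ rank their possible partners in $S$.

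A \textbf{mechanism} $f$ assigns a matching to every profile. It is \textbf{group strategy-proof} if no group can ever misreport so that all its members are weakly better off and one is strictly better off. It is \textbf{efficient} if no matching ever makes all agents weakly better off, and one strictly better off, than the chosen one. An agent \textbf{can obtain} $x$ against given reports of the others if some report of hers gives her $x$.

A \textbf{symmetry} is a map $\sigma:N\to N$ with $\sigma\circ\sigma=\mathrm{id}$ and $\sigma(M)=W$. The reflection $\sigma*\nu$ of a submatching replaces each agent $i$ in $\nu$ by $\sigma(i)$. In the reflected profile $\sigma(\succsim)$, agent $\sigma(i)$ ranks $\sigma(x)$ above $\sigma(y)$ exactly when $x\succ_i y$. A two-sided mechanism is \textbf{weakly gender-neutral} if there is a symmetry $\sigma$ with $f(\sigma(\succsim))=\sigma*f(\succsim)$ for all $\succsim$. We then number the agents so that $\sigma(m_i)=w_i$ and call $(m_i,w_i)$ \textbf{couple} $i$.

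\begin{definition}\label{def:neutral}
A mechanism $h$ for $S\subseteq N$ is a \textbf{continuation submechanism} of $f$ if the reports outside $S$ can be fixed so that $h({\succsim}|_S)\subseteq f(\succsim)$ whatever the members of $S$ report. A two-sided mechanism is \textbf{gender-neutral} if each of its continuation submechanisms, including itself, is weakly gender-neutral under some symmetry.
\end{definition}

The following facts are standard; see \citet{papai2000}, \citet{takamiya2001} and \citet{root2020}.

\begin{lemma}\label{lem:basic}
Let $f$ be a group strategy-proof mechanism, one-sided or two-sided.
\begin{itemize}
\item[(a)] Against fixed reports of the others, an agent gets her favorite among the partners she can obtain. Two reports that give her the same partner give the same matching.
\item[(b)] (Monotonicity.) Let $f(\succsim)=\mu$. If $x\succ'_i\mu(i)$ implies $x\succ_i\mu(i)$ for all $i$ and $x$, then $f(\succsim')=\mu$.
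\item[(c)] Let two profiles differ only in that one agent swaps two adjacent names $a$ and $b$. If she gets neither $a$ nor $b$ at one of them, then both give the same matching.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim in (a) is individual strategy-proofness. If $i$ could change the partner of $j$ while keeping her own, then $\{i,j\}$ would gain by making or undoing this change. This gives the second claim. For (b), change the reports one at a time. If $i$ received some $x\neq\mu(i)$, then (a) would give $x\succ'_i\mu(i)$. Hence $x\succ_i\mu(i)$, and the change would be a profitable lie. So $i$ keeps her partner and the matching stays the same. Part (c) is a special case of (b).
\end{proof}

\section{Results and Approach}

In a \textbf{round}, a man $m$ and a woman $w$ are the \textbf{royals} and all other unmatched agents are \textbf{commoners}. There are two \textbf{regimes}. Under matched-by-default ($D$) the royals marry if at least one ranks the other first among the unmatched agents. Under unmatched-by-default ($U$) they marry if both do. Otherwise each royal is matched with his or her favorite commoner.

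\begin{definition}
A \textbf{royalty mechanism} builds a matching starting from the empty submatching. While at least six agents are unmatched, it runs a round whose royals and regime are a function of the current submatching. If four agents remain, it matches them by a group strategy-proof, efficient and gender-neutral four-agent mechanism, again chosen as a function of the current submatching. If two agents remain, it matches them with each other.\footnote{The two functions are the ``succession order'' and the ``terminal condition'' of \citet{bade2023}. Only their values at submatchings that can arise matter.}
\end{definition}

\begin{theorem}[\citealp{bade2023}, Theorem 1]\label{thm:main}
Every group strategy-proof, efficient and gender-neutral two-sided mechanism is a royalty mechanism.
\end{theorem}

The theorem follows by a routine induction once the first round is known.

\begin{proposition}\label{prop:first}
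Let $f$ be group strategy-proof, efficient and weakly gender-neutral, with $n\geq3$. Then there are a couple $(m_i,w_i)$ and a regime such that, at every profile, $f$ gives $m_i$ and $w_i$ the partners they would get as royals under that regime.
\end{proposition}

To find this couple we use the \textbf{induced one-sided mechanism} $g$ of \citet{bade2023}, whose agents are the couples $1,\dots,n$. Given a one-sided profile $\succsim$, let $m_i$ rank the women, and $w_i$ the men, as $\succsim_i$ ranks their indices. This two-sided profile is its own reflection. So $f$ matches $m_i$ with $w_j$ exactly when it matches $w_i$ with $m_j$, and in that case we set $g(\succsim)(i)=j$. A couple is single in $g$ when its members marry each other.

\begin{lemma}\label{lem:induced}
If $f$ is group strategy-proof and efficient, then so is $g$.
\end{lemma}

\begin{proof}
One-sided matchings correspond to the two-sided matchings that are their own reflections. Both members of a couple compare such matchings as the couple does. A profitable group deviation or a Pareto improvement for $g$ is therefore also one for $f$.
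\end{proof}

An agent in a one-sided mechanism is \textbf{free} if there is some profile of the others against which she can obtain every partner, including herself. She is a \textbf{dictator} if this holds against every profile of the others. Appendix~\ref{app:main} proves Proposition~\ref{prop:first} by establishing three claims.
\begin{enumerate}
\item The members of a free couple follow $D$ or $U$ at one profile of the commoners.
\item A regime that holds at one profile of the commoners holds at all of them.
\item Some couple is free.
\end{enumerate}

The same method recovers the main step in Bade and Root's classification of one-sided mechanisms. We do not use this result for Theorem~\ref{thm:main}.

\begin{theorem}[\citealp{bade2023}]\label{thm:one}
Every group strategy-proof and efficient one-sided mechanism for at least three agents has a dictator.
\end{theorem}

\section{The axioms}

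The second claim above uses neither efficiency nor any symmetry, and Proposition~\ref{prop:first} uses symmetry only for $f$ itself. We can therefore say exactly what weak gender-neutrality allows. Applied round by round, the next statement gives the recursion by which \citet{bade2023} define ``neutral royalty mechanisms.''

\begin{corollary}
Let $n\geq3$. A mechanism is group strategy-proof, efficient and weakly gender-neutral under $\sigma$ if and only if it has the following form. It opens with a round whose royals are a couple. After each result $\nu$ it runs a group strategy-proof and efficient mechanism $f_\nu$ for the remaining agents, and $f_{\sigma*\nu}(\sigma(\succsim))=\sigma*f_\nu(\succsim)$ for all their profiles $\succsim$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:first} gives the round, and Lemma~\ref{lem:sub} in the appendix gives the mechanisms $f_\nu$. Reflecting a profile reflects the result of the round, so the stated identity is equivalent to weak gender-neutrality.

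For the converse, note that any misreport that alters the result of the round harms a royal who misreports. If the royals marry, undoing the marriage takes a lie by a royal who top-ranks the other. If they do not, bringing it about takes a lie by a royal who top-ranks a commoner, and moving a royal to another commoner takes a lie by that royal. Since the royals can produce every result, it also follows that any other result harms one of them. So a profitable deviation or a Pareto improvement would preserve $\nu$, and would then be one for $f_\nu$.
\end{proof}

Our proof of Theorem~\ref{thm:main} needs symmetry only for $f$ and for the submechanisms that follow complete rounds. Read literally, Definition~\ref{def:neutral} asks for more, and in fact excludes regime $U$. Under $U$, fix the reports of $w$ and a commoner so that they top-rank each other. The other agents then face a continuation submechanism in which $m$ always gets his first choice. Under a symmetry, his counterpart would always get hers, which is impossible when he wants her and she wants another man. We make no use of this observation, so the proof covers both the literal definition and the weaker requirement that admits both regimes.

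{\footnotesize
\begin{thebibliography}{9}

\bibitem[Bade and Root(2023)]{bade2023}
Bade, S., and J. Root (2023): ``Royal Processions: Incentives, Efficiency and Fairness in Two-sided Matching,'' arXiv:2301.13037.

\bibitem[Barber\`a and Peleg(1990)]{barbera1990}
Barber\`a, S., and B. Peleg (1990): ``Strategy-proof Voting Schemes with Continuous Preferences,'' \emph{Social Choice and Welfare}, 7, 31--38.

\bibitem[Gale and Shapley(1962)]{gale1962}
Gale, D., and L. S. Shapley (1962): ``College Admissions and the Stability of Marriage,'' \emph{American Mathematical Monthly}, 69, 9--15.

\bibitem[Kuwahara and Sugano(2026)]{kuwahara2026}
Kuwahara, K., and T. Sugano (2026): ``The Limits of Stability under Group Strategy-Proofness,'' arXiv:2612.04968.

\bibitem[P\'apai(2000)]{papai2000}
P\'apai, S. (2000): ``Strategyproof Assignment by Hierarchical Exchange,'' \emph{Econometrica}, 68, 1403--1433.

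\bibitem[Root and Ahn(2020)]{root2020}
Root, J., and D. S. Ahn (2020): ``Incentives and Efficiency in Constrained Allocation Mechanisms,'' arXiv:2006.06776.

\bibitem[Roth(1982)]{roth1982}
Roth, A. E. (1982): ``The Economics of Matching: Stability and Incentives,'' \emph{Mathematics of Operations Research}, 7, 617--628.

\bibitem[Takamiya(2001)]{takamiya2001}
Takamiya, K. (2001): ``Coalition Strategy-proofness and Monotonicity in Shapley--Scarf Housing Markets,'' \emph{Mathematical Social Sciences}, 41, 201--213.

\end{thebibliography}
}

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{From one profile to all profiles}

In this subsection $f$ is any group strategy-proof two-sided mechanism with $n\geq3$. Fix a man $m$ and a woman $w$, call them the royals, and let $R$ denote a profile of the commoners.

The \textbf{outcome} of a matching is $[x,y]$ if $m$ gets $x$ and $w$ gets $y$. So either the outcome is the marriage $[w,m]$, or $x$ and $y$ are both commoners. An outcome is \textbf{available} at $R$ if some royal reports produce it. Since the royals cannot gain by deviating together, we have:
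\begin{itemize}
\item[(P)] If $[x,y]$ is available and the royals' reports produce a different outcome, then at least one royal strictly prefers that outcome to $[x,y]$.
\end{itemize}

Call $R$ \textbf{open} if every woman is the partner of $m$ in some available outcome, and every man is the partner of $w$ in some available outcome. A royal \textbf{owns} an agent at $R$ if top-ranking that agent always secures the match, whatever the other royal reports. The royals \textbf{follow} a regime at $R$ if, for all their reports, they get the partners that the regime prescribes.

\begin{lemma}\label{lem:two}
Let $R$ be open.
\begin{itemize}
\item[(a)] If $m$ does not own the woman $x$ and $w$ does not own the man $y$, then $[x,y]$ is available. In particular, a royal who is not owned by the other royal owns every commoner on the opposite side.
\item[(b)] If each royal owns the other, they follow $D$ at $R$. If neither owns the other, they follow $U$ at $R$.
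\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose $[x,y]$ is not available. As $R$ is open, some $[x',y]$ and $[x,y']$ are available, with $x'\neq x$ and $y'\neq y$. At the reports $\succsim_m:x,x'$ and $\succsim_w:y,y'$, one royal misses his or her first choice. The two cases are alike, so say it is $w$. Then $w$ cannot obtain $y$ against $\succsim_m$.

Since $m$ does not own $x$, there is a report $\succsim'_w$ against which he cannot obtain $x$. Start from $(\succsim_m,\succsim'_w)$ and move $y$ to the top of $w$'s ranking. She cannot obtain $y$, so by Lemma~\ref{lem:basic}(a) the matching does not change. Now $m$ gets at best $x'$, while $w$ misses her first choice $y$. This contradicts (P) for $[x',y]$.

The second claim follows because no matching has outcome $[w,y]$ or $[x,m]$ with $y$ or $x$ a commoner.

(b) If each royal owns the other, they marry whenever one top-ranks the other. So neither owns a commoner. By (a) every pair of commoners is available, and by (P) the royals get any such pair that they top-rank. This is $D$.

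If neither owns the other, then by (a) each owns all commoners on the opposite side. The marriage is available because $R$ is open, so by (P) it occurs when both top-rank it. Otherwise some royal top-ranks a commoner and gets that commoner. Then the royals do not marry, and by Lemma~\ref{lem:basic}(a) each gets his or her favorite commoner. This is $U$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:spread}
If the royals follow a regime at one profile of the commoners, they follow it at every profile of the commoners.
\end{lemma}

\begin{proof}
Any two profiles are joined by a sequence of adjacent swaps. So let the royals follow a regime at $R$, and let $R'$ arise when a commoner $c$ swaps two adjacent names $a$ and $b$. Say $c$ is a man; the other case is alike. Choose a woman $x$ and a man $y$, both commoners, as follows.
\begin{itemize}
\item If $w\notin\{a,b\}$, let $y=c$ and let $x$ be arbitrary.
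\item If $w\in\{a,b\}$, let $x$ be the other element of $\{a,b\}$ and let $y\neq c$. This is possible since $n\geq3$.
\end{itemize}
In both cases $c$ gets neither $a$ nor $b$ in any matching with outcome $[x,y]$. By Lemma~\ref{lem:basic}(c),
\begin{equation}\label{eq:same}
\text{the same royal reports produce $[x,y]$ at $R$ and at $R'$.}
\end{equation}
In particular $[x,y]$ is available at $R'$. Every use of (P) below refers to this outcome.

\medskip
\textbf{Step 1: $R'$ is open.} Let $x'\neq x$ be a woman and a commoner. The reports $\succsim_m:x',x$ and $\succsim_w:y$ produce $[x',y]$ at $R$. By \eqref{eq:same} they do not produce $[x,y]$ at $R'$, so by (P) they give $x'$ to $m$ there. In the same way, each man other than $m$ is $w$'s partner in some outcome available at $R'$. Finally, the reports $\succsim_m:w,x$ and $\succsim_w:m,y$ produce the marriage at $R$. By \eqref{eq:same} and (P) they also produce it at $R'$.

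\medskip
\textbf{Step 2: The regime is unchanged.} Consider the reports $\succsim_m:w,x$ and $\succsim_w:y$. If the regime at $R$ is $U$, they produce $[x,y]$ at $R$ and hence at $R'$. So $m$ does not own $w$ at $R'$. If the regime at $R$ is $D$, they produce the marriage at $R$ and hence, by \eqref{eq:same} and (P), at $R'$. So $w$ does not own $y$ at $R'$, and Lemma~\ref{lem:two}(a) shows that $m$ owns $w$ there.

Likewise, the reports $\succsim_m:x$ and $\succsim_w:m,y$ show that $w$ owns $m$ at $R'$ exactly when the regime at $R$ is $D$. Lemma~\ref{lem:two}(b) completes the proof.
\end{proof}

\subsection{Free couples}

In this subsection and the next two, $f$ is as in Proposition~\ref{prop:first} and $g$ is its induced one-sided mechanism.

\begin{lemma}\label{lem:free}
If couple $i$ is free, then $m_i$ and $w_i$ follow one and the same regime at every profile of the other agents. In particular $i$ is a dictator in $g$.
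\end{lemma}

\begin{proof}
Take $m_i$ and $w_i$ as the royals. The reports against which $i$ can obtain every partner define an open profile $R$. Reflection fixes $R$ and exchanges the royals, so at $R$ either each royal owns the other or neither does. Now apply Lemmas~\ref{lem:two}(b) and \ref{lem:spread}. At symmetric profiles, both regimes give the royals their first choices.
\end{proof}

It remains to find a free couple. Let $e$ be the one-sided matching in which all couples are single, and let $e_{ij}$ pair $i$ with $j$ and leave the rest single. For $i\neq j$, consider the profiles at which $\succsim_i:j,i$ and every other couple top-ranks itself. By monotonicity, $g$ chooses $e$ at all of these profiles or at none. In the latter case we say that $i$ \textbf{forces} $j$ and write $i\to j$. Then $i$ gets $j$ at all these profiles, since otherwise $e$ would be a Pareto improvement. Directly from the definition, a dictator forces all other couples and is forced by none.

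\begin{lemma}\label{lem:force}
A couple that forces all others is free. So is a couple that nobody forces.
\end{lemma}

\begin{proof}
Suppose $i$ forces all others, and let all others top-rank themselves. Then $i$ can obtain every $j\neq i$, and by efficiency it can also stay single.

Suppose nobody forces $i$, and let each $j\neq i$ report $\succsim_j:i,j$. By efficiency, every report of $i$ leads to $e$ or to some $e_{ij}$. Let $i$ top-rank itself. If this led to $e_{ij}$, monotonicity would preserve $e_{ij}$ when all couples other than $i$ and $j$ top-rank themselves, giving $j\to i$. So $i$ can stay single. For any $j\neq i$, the report $\succsim_i:j,i$ therefore leads to $e$ or $e_{ij}$, and efficiency selects $e_{ij}$.
\end{proof}

\subsection{The case of three couples}

\begin{lemma}\label{lem:three}
If $n=3$, some couple is free.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:force}, each couple forces at most one other and is forced by at least one. So the forcing relation is a cycle, say $1\to2\to3\to1$. Consider the profile
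\[
\succsim_1:2,1,3\qquad\quad \succsim_2:3,2,1\qquad\quad \succsim_3:1,3,2.
\]
If $g$ chose $e$, monotonicity would preserve $e$ when $2$ and $3$ top-rank themselves, contrary to $1\to2$. Rotating the names preserves both the cycle and the profile, so we may assume that $g$ chooses $e_{12}$.

Couple $2$ gets its last choice, so by monotonicity $e_{12}$ is still chosen when it reports $\succsim'_2:2,3,1$. Thus $1$ can obtain $2$ against $(\succsim'_2,\succsim_3)$. But since $3\to1$, the report $\succsim'_1:1,2,3$ against $(\succsim'_2,\succsim_3)$ gives couple $1$ its last choice $3$. This contradicts Lemma~\ref{lem:basic}(a).
\end{proof}

\subsection{The case of four or more couples}

\begin{lemma}\label{lem:many}
If $n\geq4$, some couple is free.
\end{lemma}

\begin{proof}
Let $T$ consist of the members of any three couples. Extend each profile for $T$ to a profile for $N$ as follows. Members of $T$ rank the outsiders last, in order of index. Each outsider $v$ ranks $\sigma(v)$ first and the rest in order of index. Then $f$ matches each outsider $v$ with $\sigma(v)$. Otherwise we would get a Pareto improvement by forming these pairs, keeping the pairs within $T$, and pairing up the remaining members of $T$.

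This defines a mechanism for $T$. It inherits group strategy-proofness and efficiency, and it is weakly gender-neutral because the extension commutes with $\sigma$. A profile that tests whether $i\to j$ in $T$ extends to one that tests it in $N$, so the two forcing relations agree. By Lemmas~\ref{lem:three} and \ref{lem:free}, the one-sided mechanism induced on these three couples has a dictator. Hence \emph{among any three couples there is one that forces the other two and is forced by neither}.

Let $i$ force the largest number of couples; this number is positive. Suppose $i$ does not force some $j\neq i$. For each $k$ with $i\to k$, the distinguished couple in $\{i,j,k\}$ is neither $i$ nor $k$, so it is $j$. Thus $j$ forces $i$ as well as every couple that $i$ forces, contrary to the choice of $i$. So $i$ forces all others and is free by Lemma~\ref{lem:force}.
\end{proof}

Lemmas~\ref{lem:free}, \ref{lem:three} and \ref{lem:many} prove Proposition~\ref{prop:first}.

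\subsection{Submechanisms and the induction}

\begin{lemma}\label{lem:sub}
Let $f$ be group strategy-proof and efficient. Let $\nu$ be a submatching that $f$ includes whenever all agents in $N(\nu)$ top-rank their partners in $\nu$, and let $S=N\setminus N(\nu)$. Then $f$ has a group strategy-proof and efficient continuation submechanism $f_\nu$ for $S$ such that $f(\succsim)=\nu\cup f_\nu({\succsim}|_S)$ whenever $\nu\subseteq f(\succsim)$.
\end{lemma}

\begin{proof}
Fix reports for $N(\nu)$ that top-rank the partners in $\nu$. Extend each profile for $S$ by these reports, with the members of $S$ ranking their possible partners in $N(\nu)$ last in a fixed order. At the extended profile $f$ chooses $\nu$ together with a matching of $S$, which we take as the value of $f_\nu$. A profitable deviation or a Pareto improvement for $f_\nu$ would extend to one for $f$. If $\nu\subseteq f(\succsim)$, then by monotonicity $f$ chooses the same matching at $\succsim$ and at the extension of ${\succsim}|_S$. This gives the formula, which in turn shows that $f_\nu$ is a continuation submechanism.
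\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$. For $n\leq2$ the claim holds by the definition of a royalty mechanism. For $n\geq3$, Proposition~\ref{prop:first} supplies the first round, and Lemma~\ref{lem:sub} applies to each of its possible results $\nu$. So $f$ consists of this round followed by the mechanisms $f_\nu$.

A continuation submechanism of $f_\nu$ is also one of $f$, so $f_\nu$ is gender-neutral. By induction it is a royalty mechanism. Any submatching that arises later determines $\nu$, which consists of its pairs that contain the first royals. The later royals, regimes and four-agent mechanisms are therefore functions of the current submatching, and $f$ is a royalty mechanism.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}

Let $g$ be any group strategy-proof and efficient one-sided mechanism for at least three agents. We only need a substitute for Lemma~\ref{lem:free}, and the idea of Lemma~\ref{lem:spread} provides it.

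\begin{lemma}\label{lem:onespread}
A free agent in $g$ is a dictator.
\end{lemma}

\begin{proof}
Say agent $1$ is free. Call a profile of the others \textbf{full} if she can obtain every partner against it. Let $R$ be full, and let $R'$ arise when an agent $c\neq1$ swaps two adjacent names $a$ and $b$. We must show that $R'$ is full.

Call $z$ \textbf{safe} if $c$ gets neither $a$ nor $b$ in the matching $\mu$ chosen when $1$ obtains $z$ against $R$. It suffices to find a safe $z$. Indeed, by Lemma~\ref{lem:basic}(c), top-ranking $z$ then gives $\mu$ against $R'$ too. For $x\neq z$, the report $\succsim_1:x,z$ thus gives $x$ or $z$ against $R'$. If it gave $z$, it would give $\mu$ against $R'$ by Lemma~\ref{lem:basic}(a), and hence against $R$ by Lemma~\ref{lem:basic}(c). This is impossible, since $1$ can obtain $x$ against $R$.

\medskip
\textbf{Case 1: $\{a,b\}\neq\{1,c\}$.} If $1\notin\{a,b\}$, then $c$ is safe. Otherwise the element of $\{a,b\}$ other than $1$ is safe.

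\medskip
\textbf{Case 2: $\{a,b\}=\{1,c\}$.} Two rankings that order a given pair alike are joined by adjacent swaps of other pairs. By Case 1, fullness therefore depends only on how each agent compares agent $1$ with staying single. So we may assume that, in both $R$ and $R'$, agent $c$ and a third agent $d$ top-rank each other, and that every agent outside $\{1,c,d\}$ ranks nobody except possibly $1$ above staying single. When $1$ stays single, efficiency pairs $c$ with $d$. So $z=1$ is safe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The proofs of Lemmas~\ref{lem:force} and \ref{lem:three} use only that $g$ is group strategy-proof and efficient. Restrict $g$ to any three agents by letting the outsiders top-rank themselves and be ranked last by the three. Efficiency keeps the outsiders single, and the restriction inherits both axioms and the forcing relation. By Lemmas~\ref{lem:three} and \ref{lem:onespread} it has a dictator. The last paragraph of the proof of Lemma~\ref{lem:many} now yields a free agent in $g$, who is a dictator by Lemma~\ref{lem:onespread}.
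\end{proof}

\end{document}
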